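\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ave}{\mathrm{av}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Multiplicities of Steklov eigenvalues]{Yau's multiplicity problem for the Steklov and Wentzell spectra of the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

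\begin{abstract}
We consider the Steklov problem on the unit ball of $\R^n$, $n\geq 3$, with an arbitrary smooth positive density on the boundary. We prove that if the eigenvalues have the multiplicities of the spherical harmonics, then the density is constant. This answers, in every such dimension, the Steklov version of a question of Yau about the Laplacian of the two-sphere. The same holds for the Wentzell problem with any nonzero coupling constant. The proof has two parts. Large multiplicities force the first band invariant to be constant, and this invariant is the round length of the geodesics of a conformal metric. We also show that the ball is the only domain of revolution with connected boundary that has these multiplicities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and background}

Let $X$ be a compact connected Riemannian manifold of dimension $n\geq 3$ with smooth connected boundary $\Sigma$. We write $m=n-1$, and we let $h$ be the induced metric on $\Sigma$. The second fundamental form $\II$ of $\Sigma$ is signed so that $\II=h$ for the Euclidean unit ball $\B^n$. All Laplacians are nonnegative.

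Fix a real potential $q\in C^\infty(X)$ for which $\Delta_X+q$ has trivial Dirichlet kernel. The main case is $q=0$. The Dirichlet to Neumann operator $\Lambda_q$ sends $f\in C^\infty(\Sigma)$ to the outward normal derivative of the solution of $(\Delta_X+q)u=0$, $u|_\Sigma=f$. Given a smooth density $\rho>0$ on $\Sigma$, we will study the \emph{Steklov problem}
\begin{equation}\label{S}
\Lambda_q f=\sigma\rho f
\end{equation}
and, for $\beta\in\R$, the \emph{Wentzell problem}
\begin{equation}\label{W}
(\Delta_h+\beta\Lambda_q)f=\sigma\rho f .
\end{equation}
Both are self-adjoint on $L^2(\Sigma,\rho\,dV_h)$, and their spectra are discrete and bounded below. We refer to \cite{CGGS} for a survey of the Steklov problem, with and without densities.

\begin{definition}
List the distinct eigenvalues of \eqref{S} or of \eqref{W} in increasing order. Their multiplicities $\mu_0,\mu_1,\ldots$ form the \emph{multiplicity sequence} of the problem, and we put
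\[
M_k=\mu_0+\cdots+\mu_k .
\]
\end{definition}

This sequence records neither the values of the eigenvalues nor the distances between them. S.-T.~Yau \cite{Yau} asked whether a metric on $\Sph^2$ whose Laplacian has the multiplicity sequence $1,3,5,\ldots$ must be round. By uniformization, this is a question about the density in the equation $\Delta_{\Sph^2}f=\sigma\rho f$. S.~Zelditch \cite{Z} proved that such a metric is Zoll and that its band invariants are trivial. The answer is affirmative for surfaces of revolution, by work of M.~Engman \cite{En} and of Zelditch. To our knowledge the general case is open.

For the Steklov problem, I.~Polterovich and D.~Sher \cite[Section 5]{PS} adapted Zelditch's argument and showed that the multiplicities of the ball force the geodesic flow of the boundary to be periodic. To go on and identify the ball in $\R^3$ they used heat invariants, and hence the values of the eigenvalues. R.~Speciel \cite{Sp} has recently shown that a smooth bounded domain in $\R^n$ is a ball if its $j$-th Steklov eigenvalue differs from that of a ball by $o(j^{-1/m})$; his proof also uses heat invariants. We know of no earlier result in which the Steklov multiplicities alone determine a density.

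Our purpose is to answer Yau's question for the problems \eqref{S} and \eqref{W} on the ball, where in \eqref{W} we take $\beta\neq0$. No symmetry, analyticity or smallness is required of the density.

We abbreviate ``classical pseudodifferential operator'' to $\Psi$DO. The following description of $\Lambda_q$ is all that we need. See \cite{LU}, \cite[Chapter 12, Proposition C.1]{Ta} or \cite[Section 4.1]{PS} for $q=0$, and \cite{NSU} for the dependence on $q$.

\begin{theorem}\label{thm:symbol}
The operator $\Lambda_q-\sqrt{\Delta_h}$ is a $\Psi$DO of order zero. Its principal symbol does not depend on $q$, and equals
\begin{equation}\label{eq:b}
b(x,\xi)=-\tfrac12\bigl(\tr\II-\II(v,v)\bigr),
\end{equation}
where $v\in T_x\Sigma$ is the $h$-unit vector dual to $\xi/|\xi|_h$.
\end{theorem}

\subsection{The main results}

Let $d_k$ be the dimension of the space of spherical harmonics of degree $k$ on $\Sph^m=\partial\B^n$. If $X=\B^n$, $q=0$ and $\rho$ is constant, then the multiplicity sequence of \eqref{S} is $(d_k)$. With $\omega_m$ the volume of the unit ball of $\R^m$, one has
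\begin{equation}\label{eq:ballcount}
\lim_{k\to\infty}\frac{d_0+\cdots+d_k}{k^m}=\frac{2}{m!}=\frac{\omega_m\Vol(\Sph^m)}{(2\pi)^m}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $X=\B^n$ with $n\geq3$, and consider either the problem \eqref{S}, or the problem \eqref{W} with $\beta\neq 0$. If $\mu_k=d_k$ for all sufficiently large $k$, then $\rho$ is constant.

More precisely, if $\rho$ is not constant then
\begin{equation}\label{eq:main1}
\limsup_{k\to\infty}\frac{M_k}{d_0+\cdots+d_k}<1,
\end{equation}
and, provided $n\neq4$,
\begin{equation}\label{eq:main2}
\lim_{k\to\infty}\frac{M_k}{d_0+\cdots+d_k}=0 .
\end{equation}
\end{theorem}

The inequality \eqref{eq:main1} is a case of a sharp bound that involves only the density and the volume and diameter of the boundary.

\begin{theorem}\label{thm:general}
Assume one of the following.
\begin{itemize}
\item[a)] The problem is \eqref{S}, and $\II=\kappa h$ for a constant $\kappa\neq0$. In this case put $w=\rho$.
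\item[b)] The problem is \eqref{W} with $\beta\neq0$, and $X$ is arbitrary. In this case put $w=\sqrt\rho$.
\end{itemize}
Then, with $D=\diam(\Sigma,h)$,
\begin{equation}\label{eq:general}
\limsup_{k\to\infty}\frac{M_k}{k^m}\;\leq\;
\frac{\omega_m}{(2D)^m}\,
\frac{\left(\int_\Sigma w^{m-1}\,dV_h\right)^m}{\left(\int_\Sigma w^{m}\,dV_h\right)^{m-1}}
\;\leq\;\frac{\omega_m\Vol(\Sigma,h)}{(2D)^m}.
\end{equation}
The second inequality is strict unless $\rho$ is constant.
\end{theorem}

In our last result it is the domain that varies. Part a) is the Steklov counterpart of the theorem of Engman and Zelditch, in all dimensions. Part b) removes, for these domains, the rate of convergence from Speciel's theorem. Convexity is not assumed.

\begin{theorem}\label{thm:rev}
Let $\Omega\subset\R^n$, $n\geq3$, be a bounded domain with smooth connected boundary, invariant under all rotations about some line. Consider the problem \eqref{S} on $X=\overline\Omega$ with $\rho=1$. Then $\Omega$ is a ball under either of the following hypotheses.
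\begin{itemize}
\item[a)] $\limsup_{k\to\infty}M_k/k^m>0$. This holds in particular if $\mu_k=d_k$ for all large $k$.
\item[b)] There is a ball $B$ such that $\sigma_j(\Omega)-\sigma_j(B)\to0$ as $j\to\infty$. Here the eigenvalues are repeated according to multiplicity, and those of $B$ are taken with zero potential.
\end{itemize}
\end{theorem}

\begin{remark}
For the Steklov problem, Theorem \ref{thm:main} is false when $n=2$. If $\rho$ is the boundary dilation of a M\"obius automorphism of the disc, then \eqref{S} with $q=0$ has the same spectrum as for $\rho=1$. For $n\geq3$ the corresponding densities make $\rho^2h$ a round metric. Thus the periodicity of the geodesic flow of $\rho^2 h$ cannot by itself imply that $\rho$ is constant.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only that $(\Sigma,h)$ is a round sphere and that a hypothesis of Theorem \ref{thm:general} holds. It therefore applies to the Steklov problem on all geodesic balls of hyperbolic space, and on all geodesic balls of the sphere other than the hemisphere.
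\end{remark}

\begin{remark}
Yau's original question is the case $n=3$, $\beta=0$ of \eqref{W}. The invariant that we use vanishes there, and we do not settle that case. Nor do we know whether Theorem \ref{thm:rev} holds without symmetry.
\end{remark}

\subsection{Outline of the proof}
There are three steps.

\subsubsection{Reduction to a first order operator}
Each of the two problems has the multiplicity sequence of a first order $\Psi$DO $P$ whose principal symbol is the norm function of the metric $g=w^2h$. Under the hypotheses of Theorem \ref{thm:general}, the subprincipal symbol of $P$ is a nonzero multiple of $1/w$.

\subsubsection{Averaging}
If $M_k$ is not $o(k^m)$, then the geodesic flow of $g$ is periodic, and the average of the subprincipal symbol over a geodesic does not depend on the geodesic. This average is the first band invariant of $P$, in the sense of A.~Weinstein \cite{W2} and Y.~Colin de Verdi\`ere \cite{CdV}. The principle is Zelditch's \cite{Z}, and closely related estimates are in Safarov and Vassiliev \cite{SV}. We prove the version that we need, since it has a weak hypothesis and includes a sharp bound on the period.

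\subsubsection{Two evaluations of the band invariant}
The integral of $1/w$ over a geodesic of $g$ is its length in the metric $h$. So all the geodesics of $g$ have the same $h$-length. Averaging over the geodesics and using H\"older's inequality bounds this length from above, as in the conformal method of Loewner and Pu \cite{Pu}. A geodesic through two points at maximal $h$-distance bounds it from below. On the sphere the two bounds are compatible only if $w$ is constant. For a domain of revolution we instead compare the invariant on the equator with the invariant on a meridian.

\medskip
These steps are carried out in Sections \ref{sec:symbol}, \ref{sec:averaging} and \ref{sec:proofs}, respectively. The appendix contains the proof of a standard lemma on the wave group at a period.

\section{The symbol of the weighted operators}\label{sec:symbol}

We let operators act on half-densities, identifying a function $f$ with $f|dV_h|^{1/2}$. A $\Psi$DO $A$ then has a principal symbol $\sigma_A$ and a subprincipal symbol $\sub A$, and
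\begin{equation}\label{eq:subproduct}
\sub(AB)=\sigma_A\sub B+\sigma_B\sub A+\frac1{2i}\{\sigma_A,\sigma_B\}.
\end{equation}
The Laplacian of a metric, transferred to half-densities by its own volume form, has zero subprincipal symbol, and so does its square root; see \cite[Section 1]{DG}. Hence $\sub\Lambda_q=b$, by Theorem \ref{thm:symbol}.

\begin{proposition}\label{prop:P}
Put $w=\rho$ for the problem \eqref{S} and $w=\sqrt\rho$ for the problem \eqref{W}, and let $g=w^2h$. There is a self-adjoint $\Psi$DO $P$ of order one, with the same multiplicity sequence as the problem, such that $\sigma_P=|\xi|_g$ and
\[
\sub P=\frac bw\quad\text{for \eqref{S}},\qquad\qquad \sub P=\frac{\beta}{2w}\quad\text{for \eqref{W}}.
\]
In particular, under either hypothesis of Theorem \ref{thm:general},
\begin{equation}\label{eq:cw}
\sub P=\frac cw\quad\text{for a constant }c\neq0 .
\end{equation}
\end{proposition}

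\begin{proof}
If $a$ is a function on $\Sigma$, then \eqref{eq:subproduct} gives $\sub(aAa)=a^2\sub A$, because the two Poisson brackets cancel.

For \eqref{S}, take $P=\rho^{-1/2}\Lambda_q\rho^{-1/2}$. The map $f\mapsto\rho^{1/2}f$ carries the eigenspaces of \eqref{S} onto those of $P$. The principal symbol of $P$ is $|\xi|_h/\rho=|\xi|_g$, and $\sub P=b/\rho$.

For \eqref{W}, the same map leads to the operator $T=\rho^{-1/2}(\Delta_h+\beta\Lambda_q)\rho^{-1/2}$, of order two, with
\[
\sigma_T=\frac{|\xi|_h^2}{\rho}=|\xi|_g^2,\qquad \sub T=\frac{\beta|\xi|_h}{\rho}=\frac{\beta|\xi|_g}{w}.
\]
Choose a constant $C$ with $T+C>0$ and put $P=(T+C)^{1/2}$. This operator has the eigenspaces of $T$, in the same order, and it is a $\Psi$DO by Seeley's theorem \cite{Se}. Formula \eqref{eq:subproduct} gives $2\sigma_P\sub P=\sub T$, so $\sub P=\beta/(2w)$.

Finally, if $\II=\kappa h$ then $b=-(m-1)\kappa/2$, which is not zero because $m\geq2$.
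\end{proof}

\section{Averaging and the number of distinct eigenvalues}\label{sec:averaging}

In this section $(\Sigma,g)$ is any closed connected Riemannian manifold of dimension $m\geq2$, and $P$ is any self-adjoint $\Psi$DO of order one with $\sigma_P=|\xi|_g$. We regard $s=\sub P$ as a real function on the unit cosphere bundle $\mathcal Z=S^*\Sigma$, which is connected. Let $\phi_t$ be the geodesic flow on $\mathcal Z$. Let $dz$ be the Liouville measure, of total mass $m\,\omega_m\Vol(\Sigma,g)$. If $\phi_L$ is the identity for some $L>0$, we write
\[
s^{\ave}=\frac1L\int_0^Ls\circ\phi_t\,dt .
\]
This function does not depend on the choice of the period $L$.

Let $\lambda_0<\lambda_1<\cdots$ be the distinct eigenvalues of $P$, let $\Pi_k$ be the orthogonal projector onto the eigenspace of $\lambda_k$, and put
\[
\delta=\liminf_{k\to\infty}\frac{k}{\lambda_k}\in[0,\infty].
\]
We will prove the following.

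\begin{proposition}\label{prop:average}
One always has $\delta>0$, and
\begin{equation}\label{eq:Mdelta}
\limsup_{k\to\infty}\frac{M_k}{k^m}=\frac{\omega_m\Vol(\Sigma,g)}{(2\pi\delta)^m}.
\end{equation}
If $\delta<\infty$, then:
\begin{itemize}
\item[a)] the flow $\phi_t$ is periodic, and its least period $L$ satisfies $L\leq2\pi\delta$;
\item[b)] the function $s^{\ave}$ is constant.
\end{itemize}
\end{proposition}

\subsection{Trace asymptotics}
We use two standard formulas; see \cite[Sections 1 and 2]{DG} and \cite[Section 29.1]{Ho}. Let $B$ be a $\Psi$DO of order zero. The local Weyl law states that
\begin{equation}\label{eq:weyl}
\sum_{\lambda_k\leq\lambda}\Tr(B\Pi_k)=\frac{\lambda^m}{m(2\pi)^m}\int_{\mathcal Z}\sigma_B\,dz+o(\lambda^m),\qquad\lambda\to\infty .
\end{equation}
Next, let $\chi$ be a Schwartz function on $\R$ whose Fourier transform is supported in $(-T,T)$. Assume that $\phi_t(z)\neq z$ whenever $0<|t|\leq T$ and $z\in\mathcal Z$ lies in the microsupport of $B$. Then
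\begin{equation}\label{eq:smoothed}
\Tr\bigl(B\,\chi(P-\lambda)\bigr)=\frac{\lambda^{m-1}}{(2\pi)^m}\int_\R\chi\;\int_{\mathcal Z}\sigma_B\,dz+o(\lambda^{m-1}).
\end{equation}

We will use test functions of the form
\begin{equation}\label{eq:chi}
\chi(x)=\Bigl|\int_\R\psi(t)e^{itx}\,dt\Bigr|^2,\qquad 0\leq\psi\in C_c^\infty(-T/2,T/2),\quad\int\psi=1 .
\end{equation}
They satisfy $\chi\geq0$ and $\chi(0)=1$, and their Fourier transforms are supported in $(-T,T)$. Moreover $\int\chi=2\pi\int\psi^2$, which can be made as close to $2\pi/T$ as we wish.

The next lemma converts an upper bound for each eigenspace into a lower bound for the number of eigenspaces.

\begin{lemma}\label{lem:count}
Let $A$ be a $\Psi$DO of order zero such that $c_A=(2\pi)^{-m}\int_{\mathcal Z}|\sigma_A|^2\,dz$ is positive. Suppose that, for some $\eta>0$,
\[
\limsup_{k\to\infty}\;\lambda_k^{1-m}\Tr(A^*A\,\Pi_k)\leq\eta\,c_A .
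\]
Then $\delta\geq1/\eta$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:weyl} with $B=A^*A$ and sum by parts. This gives
\[
\sum_{j\leq k,\ \lambda_j\geq1}\lambda_j^{1-m}\Tr(A^*A\,\Pi_j)=(1+o(1))\,c_A\lambda_k .
\]
By hypothesis the left side is at most $(\eta+o(1))\,c_Ak$.
\end{proof}

\subsection{Periodicity of the flow}

\begin{lemma}\label{lem:period}
If there is a point $z\in\mathcal Z$ such that $\phi_t(z)\neq z$ for $0<t\leq T$, then $2\pi\delta\geq T$.
\end{lemma}

\begin{proof}
The lengths of the closed geodesics are bounded below by a positive number. By compactness, $z$ therefore has a neighborhood in which $\phi_t$ has no fixed point for $0<|t|\leq T$. Choose $A$ with microsupport in this neighborhood and with $c_A>0$, and choose $\chi$ as in \eqref{eq:chi}. Since $\Pi_k\leq\chi(P-\lambda_k)$, formula \eqref{eq:smoothed} yields
\[
\Tr(A^*A\,\Pi_k)\leq\Tr\bigl(A^*A\,\chi(P-\lambda_k)\bigr)=\Bigl(c_A\int\chi+o(1)\Bigr)\lambda_k^{m-1}.
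\]
Lemma \ref{lem:count} gives $\delta\geq1/\int\chi$. Now let $\int\chi$ tend to $2\pi/T$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Mdelta} and of Proposition \ref{prop:average} a)]
Lemma \ref{lem:period} with $T$ small shows that $\delta>0$. Formula \eqref{eq:weyl} with $B=I$ gives $M_k\sim(2\pi)^{-m}\omega_m\Vol(\Sigma,g)\lambda_k^m$, and \eqref{eq:Mdelta} follows.

Suppose that $\delta<\infty$. By Lemma \ref{lem:period}, every orbit is closed, with least period at most $2\pi\delta$. By Wadsley's theorem \cite{Wa}, a geodesic flow all of whose orbits are closed is periodic. Let $L$ be its least period, so that $\R/L\Z$ acts effectively on the connected manifold $\mathcal Z$. For each prime $p$, the fixed set of the diffeomorphism $\phi_{L/p}$, which has finite order, is a closed submanifold of positive codimension. These countably many sets do not cover $\mathcal Z$. A point outside their union has least period exactly $L$, and therefore $L\leq2\pi\delta$.
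\end{proof}

\subsection{The first band invariant}
At a period, the wave group is determined modulo compact operators by the averaged symbol. This goes back to \cite{DG} and \cite{W2}; a proof is given in Appendix \ref{app}.

\begin{lemma}\label{lem:return}
Suppose that $\phi_L$ is the identity, where $L>0$. Then there is a constant $\alpha\in\R$ such that $e^{iLP}$ is the sum of a compact operator and a $\Psi$DO of order zero with principal symbol $e^{i\alpha}e^{iLs^{\ave}}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:average} b)]
Suppose that $s^{\ave}$ is not constant. Choose $A$ with $c_A>0$ such that $ds^{\ave}\neq0$ on the support of $\sigma_A$. Integration by parts shows that the numbers
\[
I_j=\int_{\mathcal Z}|\sigma_A|^2\,e^{ijLs^{\ave}}\,dz,\qquad j\in\Z,
\]
are $O(j^{-2})$, so that $\sum_j|I_j|<\infty$.

Fix $\chi$ as in \eqref{eq:chi}, with $T$ smaller than the length of every closed geodesic. Then \eqref{eq:smoothed} holds for all $B$. If $K$ is a compact operator, its diagonal entries in an orthonormal eigenbasis of $P$ tend to zero. Since $\chi\geq0$ and $\Tr\chi(P-\lambda)=O(\lambda^{m-1})$, it follows that $\Tr(K\chi(P-\lambda))=o(\lambda^{m-1})$. Hence, by Lemma \ref{lem:return}, for each fixed $j\in\Z$,
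\begin{equation}\label{eq:powers}
\Tr\bigl(A^*A\,e^{ijLP}\chi(P-\lambda)\bigr)=\frac{\lambda^{m-1}}{(2\pi)^m}\,e^{ij\alpha}I_j\int\chi+o(\lambda^{m-1}).
\end{equation}

For an integer $N\geq1$, consider the function
\[
F_N(x)=\chi(x)\,\Bigl|\frac1N\sum_{j=0}^{N-1}e^{ijLx}\Bigr|^2=\sum_{|j|<N}\frac{N-|j|}{N^2}\,e^{ijLx}\chi(x).
\]
It is nonnegative and $F_N(0)=1$, so $\Pi_k\leq F_N(P-\lambda_k)$. Each coefficient in the last sum is at most $1/N$. Therefore \eqref{eq:powers} gives
\[
\limsup_{k\to\infty}\;\lambda_k^{1-m}\Tr(A^*A\,\Pi_k)\leq\frac1N\cdot\frac{\int\chi}{(2\pi)^m}\sum_{j\in\Z}|I_j| .
\]
As $N$ is arbitrary, Lemma \ref{lem:count} applies with every $\eta>0$. Thus $\delta=\infty$, contrary to the hypothesis.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

From now on $P$ and $g=w^2h$ are those of Proposition \ref{prop:P}.

\subsection{The band invariant as a length}

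\begin{lemma}\label{lem:length}
Assume one of the hypotheses of Theorem \ref{thm:general}, and suppose that $\delta<\infty$. Then the least period $L$ of the geodesic flow of $g$ satisfies
\begin{equation}\label{eq:Llower}
L\;\geq\;2D\,\frac{\int_\Sigma w^m\,dV_h}{\int_\Sigma w^{m-1}\,dV_h}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma:[0,L]\to\Sigma$ be a unit speed geodesic of $g$. It is a closed curve, and $|\dot\gamma|_h=1/w$. Its length in the metric $h$ is thus
\[
\ell=\int_0^L\frac{dt}{w(\gamma(t))}.
\]
By \eqref{eq:cw}, this is the value of $Ls^{\ave}/c$ on the orbit of $\gamma$. By Proposition \ref{prop:average} b), $\ell$ is the same for all $\gamma$.

We evaluate $\ell$ in two ways. First, we average over $\mathcal Z$. The Liouville measure is invariant under the flow, and it projects to a constant multiple of $dV_g=w^m\,dV_h$. Hence
\begin{equation}\label{eq:mean}
\frac\ell L=\frac{\int_\Sigma w^{-1}\,dV_g}{\int_\Sigma dV_g}=\frac{\int_\Sigma w^{m-1}\,dV_h}{\int_\Sigma w^{m}\,dV_h}.
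\end{equation}

Second, choose $x,y\in\Sigma$ at $h$-distance $D$. By the Hopf--Rinow theorem, some geodesic of $g$ passes through both points. In one period it travels from $x$ to $y$ and back to $x$. Each of the two arcs has $h$-length at least $D$, so
\begin{equation}\label{eq:twopoint}
\ell\geq2D .
\end{equation}
Together, \eqref{eq:mean} and \eqref{eq:twopoint} give \eqref{eq:Llower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $\delta=\infty$, the left side of \eqref{eq:general} is zero by \eqref{eq:Mdelta}. If $\delta<\infty$, then \eqref{eq:Mdelta} and the bound $L\leq2\pi\delta$ give
\[
\limsup_{k\to\infty}\frac{M_k}{k^m}\leq\frac{\omega_m}{L^m}\int_\Sigma w^m\,dV_h .
\]
Inserting \eqref{eq:Llower}, we obtain the first inequality in \eqref{eq:general}. The second is H\"older's inequality
\begin{equation}\label{eq:holder}
\Bigl(\int_\Sigma w^{m-1}\,dV_h\Bigr)^m\leq\Bigl(\int_\Sigma w^m\,dV_h\Bigr)^{m-1}\Vol(\Sigma,h).
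\end{equation}
Since $m\geq2$, equality holds in \eqref{eq:holder} only when $w$ is constant.
\end{proof}

\subsection{The ball}
For \eqref{eq:main2} we need the following known result. The equality of the least periods is due to Gromoll and Grove \cite{GG} for $m=2$ and to Radeschi and Wilking \cite{RW} for $m\geq4$. The volume formula is due to Weinstein \cite{W1} for even $m$ and to Yang \cite{Ya} for odd $m$.

\begin{theorem}\label{thm:zollvolume}
Let $g$ be a smooth metric on $\Sph^m$, where $m=2$ or $m\geq4$, all of whose geodesics are closed. Then they all have the same least period $L$, and $\Vol(\Sph^m,g)=(L/2\pi)^m\Vol(\Sph^m)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $(\Sigma,h)$ is the unit sphere, $\II=h$ and $D=\pi$. By \eqref{eq:ballcount}, the right side of \eqref{eq:general} is the limit of $(d_0+\cdots+d_k)/k^m$. So Theorem \ref{thm:general} gives \eqref{eq:main1} for every nonconstant $\rho$. If $\mu_k=d_k$ for all large $k$, then the quotient in \eqref{eq:main1} tends to $1$, and $\rho$ must be constant.

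Now let $n\neq4$, and suppose that \eqref{eq:main2} fails. Then $\delta<\infty$ by \eqref{eq:Mdelta}, so the geodesic flow of $g$ is periodic. Theorem \ref{thm:zollvolume} and Lemma \ref{lem:length} give
\[
\frac{\int w^m\,dV_h}{\Vol(\Sph^m)}=\Bigl(\frac L{2\pi}\Bigr)^m\geq\Biggl(\frac{\int w^m\,dV_h}{\int w^{m-1}\,dV_h}\Biggr)^m .
\]
This is the reverse of \eqref{eq:holder}. Hence equality holds in \eqref{eq:holder}, and $\rho$ is constant.
\end{proof}

\subsection{Domains of revolution}
Now $\rho=1$, so that $P=\Lambda_q$, $g=h$ and $s=b$. Along a unit speed geodesic $\gamma$ of $\Sigma=\partial\Omega$ we write
\[
\kappa_\perp=\tr\II-\II(\dot\gamma,\dot\gamma).
\]
By \eqref{eq:b}, $s^{\ave}$ is $-\frac12$ times the mean of $\kappa_\perp$ over the geodesic. We will use the classical normal form for Zoll surfaces of revolution.

\begin{theorem}[{\cite[Theorem 4.13 and Corollary 4.16]{Be}}]\label{thm:normalform}
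A smooth metric of revolution on $\Sph^2$ all of whose geodesics are closed is a constant multiple of
\[
\bigl(1+p(\cos r)\bigr)^2dr^2+\sin^2r\,d\theta^2,\qquad 0<r<\pi .
\]
Here $\theta\in\R/2\pi\Z$ is the angle of rotation, and $p:[-1,1]\to(-1,1)$ is a smooth odd function with $p(1)=0$.
\end{theorem}

\begin{proposition}\label{prop:rev}
Let $\Omega$ be as in Theorem \ref{thm:rev}. Suppose that the geodesic flow of $\Sigma$ is periodic, and that $\kappa_\perp$ has the same mean over all geodesics. Then $\Omega$ is a ball.
\end{proposition}

\begin{proof}
Intersect $\Sigma$ with a three-dimensional affine subspace containing the axis. The intersection $\Sigma'$ is a connected surface of revolution, hence a torus or a sphere. It is totally geodesic in $\Sigma$, being the fixed set of the reflection in that subspace. A torus carries closed geodesics of arbitrarily large least period, namely the shortest curves in the primitive homotopy classes. So $\Sigma'$ is a sphere.

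The hypotheses are invariant under dilations, so we may assume that the metric of $\Sigma'$ is exactly the one in Theorem \ref{thm:normalform}. The distance to the axis is then $\sin r$. The height $y(r)$ along the axis satisfies
\begin{equation}\label{eq:height}
y'(r)^2=\bigl(1+p(\cos r)\bigr)^2-\cos^2r ,
\end{equation}
and the element of arc length on a meridian is $dt=(1+p(\cos r))\,dr$.

\smallskip
\emph{The equator.} The circle $r=\pi/2$ in $\Sigma'$ is a geodesic. Its points are at maximal distance from the axis, so the outward normal there points directly away from the axis. The $m-1$ principal curvatures tangent to the orbit of the rotation group are therefore equal to $1$. Since $p(0)=0$, the principal curvature along the meridian is
\[
-\frac{d^2}{dt^2}\sin r\,\Big|_{r=\pi/2}=\frac1{(1+p(0))^2}=1 .
\]
Thus $\kappa_\perp=m-1$ on the equator. By hypothesis, $m-1$ is then the mean of $\kappa_\perp$ over every geodesic.

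\smallskip
\emph{A meridian.} A closed meridian has length $2\int_0^\pi(1+p(\cos r))\,dr=2\pi$. Away from the poles, the directions orthogonal to it are tangent to the orbits of the rotation group. Their common principal curvature has absolute value $|dy/dt|/\sin r$. Consequently
\[
2\pi(m-1)=\int_0^{2\pi}\kappa_\perp\,dt\leq2(m-1)\int_0^\pi\frac{|y'(r)|}{\sin r}\,dr,
\]
that is,
\begin{equation}\label{eq:meridian}
\pi\leq\int_0^{\pi/2}\frac{|y'(r)|+|y'(\pi-r)|}{\sin r}\,dr .
\end{equation}

Fix $r\in(0,\pi/2)$, and put $u=\cos r>0$. The function $G(x)=\sqrt{x^2-u^2}$ is strictly concave on $[u,\infty)$. By \eqref{eq:height} and the oddness of $p$, both numbers $1\pm p(u)$ lie in this interval, and
\[
|y'(r)|+|y'(\pi-r)|=G(1+p(u))+G(1-p(u))\leq2G(1)=2\sin r .
\]
Equality holds only if $p(u)=0$. Comparing with \eqref{eq:meridian}, we see that $p$ vanishes identically. Then $|y'|=\sin r$, which has no zero in $(0,\pi)$. So $y=\pm\cos r$ up to an additive constant, and $\Sigma$ is a round sphere.
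\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rev}]
It is enough to verify the hypotheses of Proposition \ref{prop:rev}. In case a) we have $\delta<\infty$ by \eqref{eq:Mdelta}, and they follow from Proposition \ref{prop:average}.

In case b), let $R$ be the radius of $B$ and put $L=2\pi R$. The Steklov eigenvalues of $B$ lie in $R^{-1}\Z$, so $e^{iLP}-I$ is compact. We first argue as in \cite[Section 2.2]{Sp}. For every $\Psi$DO $A$ of order zero, the operator $e^{iLP}Ae^{-iLP}-A$ is compact. By Egorov's theorem it is a $\Psi$DO with principal symbol $\sigma_A\circ\phi_L-\sigma_A$, and this symbol must vanish. Hence $\phi_L$ is the identity. Lemma \ref{lem:return} now shows that $e^{i\alpha}e^{iLs^{\ave}}=1$ on $\mathcal Z$. Since $\mathcal Z$ is connected, $s^{\ave}$ is constant.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:return}}\label{app}

Let $P_0=\sqrt{\Delta_g}$, acting on half-densities. Since $\phi_L$ is the identity, $e^{iLP_0}$ is a $\Psi$DO of order zero. Since $\sub P_0=0$, its principal symbol is a constant $e^{i\alpha}$, given by the Maslov index of the orbits; see \cite[Section 3]{DG} and \cite{CdV}. Thus $e^{iLP_0}-e^{i\alpha}I$ is compact.

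The difference $S=P-P_0$ is a self-adjoint $\Psi$DO of order zero with principal symbol $s$. By Egorov's theorem, $S(t)=e^{itP_0}Se^{-itP_0}$ is a smooth family of $\Psi$DOs of order zero with principal symbols $s\circ\phi_t$. The unitary operators $W(t)=e^{itP}e^{-itP_0}$ satisfy
\[
W'(t)=iW(t)S(t),\qquad W(0)=I .
\]
Choose a smooth family $V(t)$ of $\Psi$DOs of order zero, with $V(0)=I$ and with principal symbols
\[
\exp\Bigl(i\int_0^ts\circ\phi_\tau\,d\tau\Bigr).
\]
Then $E(t)=V'(t)-iV(t)S(t)$ is a smooth family of order $-1$. In particular it is a norm continuous family of compact operators. Since $(VW^*)'=EW^*$, we have
\[
V(L)W(L)^*-I=\int_0^LE(t)W(t)^*\,dt .
\]
The integrand is compact and norm continuous, so $V(L)-W(L)$ is compact. Therefore $e^{iLP}=W(L)e^{iLP_0}$ differs from $e^{i\alpha}V(L)$ by a compact operator. The principal symbol of $e^{i\alpha}V(L)$ is $e^{i\alpha}e^{iLs^{\ave}}$, as required. \qed

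\end{document}
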